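\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\widehat\lambda}

\title[Dominated splitting from periodic data]{Dominated splitting from constant and narrow periodic data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of DeWitt and Gogolev that a H\"older $\GL(d,\R)$ cocycle with constant periodic data over a transitive subshift of finite type is dominated at each gap of its exponents. The same argument covers narrow periodic data in every dimension, with an explicit width. The only theorem we quote is the singular value criterion of Bochi and Gourmelon. In particular, we prove Kalinin's growth estimate, on which the original argument rests, using only linear algebra and the pigeonhole principle.
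\end{abstract}

\maketitle

\section{Introduction}

If two Anosov diffeomorphisms are $C^1$ conjugate, then their derivatives over corresponding periodic orbits are conjugate linear maps. The periodic data rigidity problem asks for the converse. Near a linear automorphism, one works with the invariant splitting that a perturbation inherits from the automorphism. Far from it, the splitting has to be built from the periodic data. DeWitt and Gogolev \cite{DG} built it by means of a general theorem on linear cocycles, and deduced global rigidity of generic Anosov automorphisms of tori. The purpose of this paper is to simplify the proof of that theorem.

Let $\sigma$ be a homeomorphism of a compact metric space $X$. A \emph{cocycle} is a continuous map $A\colon X\to\GL(d,\R)$, and its iterates are $A^n(x)=A(\sigma^{n-1}x)\cdots A(x)$. A \emph{dominated splitting of index $k$} is a continuous $A$-invariant splitting $\R^d=E_x\oplus F_x$ with $\dim E_x=k$ such that, for some $C>0$ and $0<\tau<1$,
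\[
|A^n(x)w|\le C\tau^n|A^n(x)v|
\]
for all $x\in X$, $n\ge0$, and unit vectors $v\in E_x$, $w\in F_x$.

If $\sigma^Np=p$, we list the moduli of the eigenvalues of $A^N(p)$, with multiplicity, as $e^{N\lambda_1(A,p)}\ge\cdots\ge e^{N\lambda_d(A,p)}$. The periodic data of $A$ is \emph{$\delta$-narrow} around $\lambda_1\ge\cdots\ge\lambda_d$ if $|\lambda_i(A,p)-\lambda_i|\le\delta$ for all $i$ and all periodic points $p$. It is \emph{constant} if this holds with $\delta=0$. The main theorem of \cite{DG} is as follows.

\begin{theorem}[{\cite[Thm.~1.2]{DG}}]\label{thm:constant}
Let $A$ be a H\"older $\GL(d,\R)$ cocycle over a transitive two-sided subshift of finite type, with constant periodic data $\lambda_1\ge\cdots\ge\lambda_d$. Then $A$ has a dominated splitting of index $k$ for every $k$ such that $\lambda_k>\lambda_{k+1}$.
\end{theorem}

It costs nothing more to prove the stronger statement for narrow data \cite[Thm.~1.3]{DG}, whose proof is sketched in \cite{DG} for $d=2$. We obtain it with an explicit bound on $\delta$. Theorem~\ref{thm:constant} is the case $\delta=0$.

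\begin{theorem}\label{thm:narrow}
Let $A$ be a $\beta$-H\"older $\GL(d,\R)$ cocycle over a transitive two-sided subshift of finite type, with periodic data $\delta$-narrow around $\lambda_1\ge\cdots\ge\lambda_d$. If $1\le k<d$ and
\begin{equation}\label{eq:width}
0\le\delta<\min\left\{\frac{\beta}{6k},\ \frac{\lambda_k-\lambda_{k+1}}{12k+2}\right\},
\end{equation}
then $A$ has a dominated splitting of index $k$.
\end{theorem}

The applications to Anosov diffeomorphisms follow from these theorems as in \cite[Sec.~4]{DG}, and we do not revisit them.

\subsection{Relationship to prior work}
As reported in \cite{DG}, Guysinsky had announced a similar result for $\SL(2,\R)$ cocycles, with different techniques. Backes \cite{Ba1} extended the results of \cite{DG} to quasi-compact operator cocycles, using the multiplicative ergodic theorem and periodic approximation of Lyapunov exponents. Bochi \cite{Bo} showed that Theorem~\ref{thm:constant} fails for cocycles that are merely continuous. A uniform gap $\lambda_k(A,p)-\lambda_{k+1}(A,p)\ge g>0$ does not by itself imply domination \cite{Ve}, although it does for locally constant cocycles \cite{KP} and under bunching assumptions \cite{Ve,Ba2}.

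The proof in \cite{DG} starts from a theorem of Kalinin \cite[Thm.~1.3]{Ka}, which bounds the growth of a H\"older cocycle by its periodic exponents. For cocycles over a full shift that depend on one symbol, this is the formula of Berger and Wang \cite{BW}. Kalinin's proof goes through ergodic measures, the Oseledets theorem and Lyapunov norms on Pesin sets. His estimate is a real part of the difficulty, since for constant data it can be recovered from Theorem~\ref{thm:constant} (Remark~\ref{rem:converse}). We therefore prove it as well.

\subsection{Remarks on the proof}
As in \cite{DG}, we verify the following criterion. Here $s_1(M)\ge\cdots\ge s_d(M)$ are the singular values of a matrix $M$.

\begin{theorem}[{\cite[Thm.~A]{BG}}]\label{thm:BG}
A cocycle $A$ over a homeomorphism of a compact metric space $X$ has a dominated splitting of index $k$ if and only if there are $C>0$ and $0<\tau<1$ with $s_{k+1}(A^n(x))\le C\tau^n s_k(A^n(x))$ for all $x\in X$ and $n\ge0$.
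\end{theorem}

We also keep two ideas of DeWitt and Gogolev. An upper bound on growth forces a lower bound along pieces of periodic orbits, and shadowing transfers this bound to all orbits. There are two simplifications.

First, we never compare the $k$th singular values along two orbits. They can be exponentially smaller than the norm, which governs the shadowing error. In \cite{DG} the comparison is accordingly confined to a small fraction of the period, and it involves an induction over singular values, a binomial expansion and four coupled parameters. We compare only the norms of one cocycle, $\Lambda^kA$. For constant data the relative error is then $e^{-\beta n+o(n)}$, which is small for every $\beta>0$, and one telescoping sum suffices. For a reader who grants Kalinin's estimate, as \cite{DG} does, the whole argument consists of the two short proofs in Section~\ref{sec:splitting}.

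Second, we prove Kalinin's estimate by looking at a single finite orbit segment, with no invariant measures. After we pass to an exterior power and an iterate and rescale, the cocycle does not increase lengths and strongly contracts areas. A vector that hardly shrinks then attracts nearby directions, and one can write down invariant cones around it. This is done in Section~\ref{sec:upper}.

Closing a recurrent orbit and finding an invariant cone is also Kalinin's plan. The new point is that the orbit comes from counting and the cones from the formula \eqref{eq:theta}. The counting is a two-sided form of Pliss's lemma \cite{Pl}, used in the spirit of the Liao--Gan shadowing lemma \cite{Ga}. Passing to an exterior power to create a gap is a standard device; see for example \cite{FS}.

\section{Preliminaries}

\subsection{Subshifts of finite type}
From now on $\sigma$ is the left shift on a two-sided subshift of finite type $\Sigma$, given by a set of allowed transitions between finitely many symbols. Transitivity means that any symbol can be joined to any other by an admissible word. Hence there is $\ell$ such that every admissible word can be extended by at most $\ell$ symbols to a word whose periodic repetition lies in $\Sigma$.

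We use the metric $d(x,y)=e^{-\min\{|j|\,:\,x_j\ne y_j\}}$ of \cite{DG}. If $B$ is $\beta$-H\"older with constant $H$, then
\begin{equation}\label{eq:holder}
\|B(x)-B(y)\|\le He^{-\beta n}\quad\text{whenever $x_j=y_j$ for all $|j|\le n$.}
\end{equation}
Scalar multiples, iterates and exterior powers of a $\beta$-H\"older cocycle are $\beta$-H\"older.

\subsection{Growth rates}
By submultiplicativity, we may define
\[
\hl(A)=\lim_{n\to\infty}\frac1n\log\max_x\|A^n(x)\|=\inf_{n\ge1}\frac1n\log\max_x\|A^n(x)\|.
\]
Clearly $\lambda_1(A,p)\le\hl(A)$ for every periodic point $p$. All terms written $o(n)$ below are independent of the point of $\Sigma$.

\subsection{Singular values}
Norms are Euclidean. For a unit vector $u$, the number $|w\wedge u|$ is the distance from $w$ to the line $\R u$. The singular values of $\Lambda^kM$ are the products $s_{i_1}\cdots s_{i_k}$, $i_1<\cdots<i_k$, of those of $M$. For $k<d$ the two largest are $s_1\cdots s_k$ and $s_1\cdots s_{k-1}s_{k+1}$. Thus, with $\Lambda^0M=1$,
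\begin{equation}\label{eq:wedge}
\|\Lambda^2(\Lambda^kM)\|=\|\Lambda^{k-1}M\|\,\|\Lambda^{k+1}M\|=\frac{s_{k+1}(M)}{s_k(M)}\,\|\Lambda^kM\|^2 .
\end{equation}
The eigenvalues of $\Lambda^kM$ are obtained from those of $M$ by the same rule.

\section{Proof of the existence of a splitting}\label{sec:splitting}

We need an upper and a lower bound on norms. The upper bound is Kalinin's estimate, which we prove in Section~\ref{sec:upper}.

\begin{proposition}\label{prop:upper}
Every H\"older cocycle $A$ over $\Sigma$ satisfies $\hl(A)=\sup_p\lambda_1(A,p)$, where $p$ ranges over the periodic points.
\end{proposition}

For the lower bound, we shadow a given orbit segment by the middle third of a periodic orbit.

\begin{proposition}\label{prop:lower}
Let $B$ be a $\beta$-H\"older cocycle over $\Sigma$ with $\hl(B)\le0$. Suppose that $\lambda_1(B,p)\ge-\Delta$ for every periodic point $p$, where $0\le3\Delta<\beta$. Then
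\[
\|B^n(x)\|\ge e^{-3\Delta n-o(n)}\quad\text{for all }x\in\Sigma.
\]
\end{proposition}

\begin{proof}
Let $M_n$ be the maximum of $\|B^i(y)\|$ over $y\in\Sigma$ and $0\le i\le 2n+\ell$. Since $\hl(B)\le0$, we have $M_n=e^{o(n)}$. Given $x$ and $n$, choose a point $p$ of period $N\in[3n,3n+\ell]$ with $p_j=x_j$ for $-n\le j<2n$. The norm of a matrix is at least its spectral radius, so
\[
e^{-\Delta(3n+\ell)}\le\|B^N(p)\|\le\|B^{N-n}(\sigma^np)\|\,\|B^n(p)\|\le M_n\|B^n(p)\|.
\]
On the other hand,
\[
B^n(x)-B^n(p)=\sum_{i=0}^{n-1}B^{n-1-i}(\sigma^{i+1}x)\,\bigl[B(\sigma^ix)-B(\sigma^ip)\bigr]\,B^i(p),
\]
and by \eqref{eq:holder} each bracket has norm at most $He^{-\beta n}$. Therefore
\[
\|B^n(x)\|\ge M_n^{-1}e^{-\Delta(3n+\ell)}-nM_n^2He^{-\beta n}.
\]
As $3\Delta<\beta$, the second term is at most half of the first for large $n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:constant} and~\ref{thm:narrow}]
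Put
\[
B=e^{-(\lambda_1+\cdots+\lambda_k+k\delta)}\Lambda^kA,\qquad \Delta=2k\delta,\qquad g=\lambda_k-\lambda_{k+1}-2\delta .
\]
Condition \eqref{eq:width} says that $3\Delta<\beta$ and $6\Delta<g$. At each periodic point $p$ we have $-\Delta\le\lambda_1(B,p)\le0$ and
\[
\lambda_1(\Lambda^2B,p)=2\lambda_1(B,p)-\bigl(\lambda_k(A,p)-\lambda_{k+1}(A,p)\bigr)\le-g .
\]
Proposition~\ref{prop:upper} gives $\hl(B)\le0$ and $\hl(\Lambda^2B)\le-g$. By \eqref{eq:wedge} and Proposition~\ref{prop:lower},
\begin{equation}\label{eq:gap}
\frac{s_{k+1}(A^n(x))}{s_k(A^n(x))}=\frac{\|\Lambda^2B^n(x)\|}{\|B^n(x)\|^2}\le e^{-(g-6\Delta)n+o(n)} .
\end{equation}
Theorem~\ref{thm:BG} now yields a dominated splitting of index $k$.
\end{proof}

\begin{remark}
The individual exponents need not be narrow. The proof uses only that the sums $\lambda_1(A,p)+\cdots+\lambda_k(A,p)$ lie in an interval of length $\Delta<\beta/3$, and that the gaps $\lambda_k(A,p)-\lambda_{k+1}(A,p)$ are bounded below by some $g>6\Delta$.
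\end{remark}

\begin{remark}
Suppose that a homeomorphism of $X$ is a factor of $\Sigma$ by a H\"older map $\pi$, as is every transitive Anosov diffeomorphism. The exponents of $A\circ\pi$ at $p$ are those of $A$ at $\pi(p)$, and \eqref{eq:gap} descends to $X$ because $\pi$ is onto. So both theorems hold over $X$, with $\beta$ a H\"older exponent of $A\circ\pi$.
\end{remark}

\begin{remark}\label{rem:converse}
For constant data, Theorem~\ref{thm:constant} in turn implies Proposition~\ref{prop:upper}. Indeed, for $\eps>0$ it gives a dominated splitting of index $1$ for the cocycle $e^{\lambda_1+\eps}\oplus A$. This splitting equals $\R\oplus\R^d$ at the periodic points, which are dense, and hence everywhere. Thus $\hl(A)\le\lambda_1+\eps$.
\end{remark}

\section{Proof of the upper bound on growth}\label{sec:upper}

We begin with two lemmas that involve no dynamics. The first will supply many possible endpoints for the orbit segment that we close.

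\begin{lemma}\label{lem:pliss}
Let $0<a<1$ and $1=R_0\ge R_1\ge\cdots\ge R_N\ge a^{N/4}$. Then at least $N/2-1$ indices $t$ satisfy
\[
R_i/a^i\le R_t/a^t\le R_j/a^j\quad\text{whenever }0\le i\le t\le j\le N .
\]
\end{lemma}

\begin{proof}
Put $b_i=R_i/a^i$, so that $b_{i+1}\le b_i/a$ and $b_N\ge a^{-3N/4}b_0$. As $t$ runs from $0$ to $N$, each of the nondecreasing sequences $\max_{i\le t}b_i$ and $\min_{j\ge t}b_j$ grows by a factor of at most $1/a$ per step and at least $a^{-3N/4}$ in total. So each increases strictly at least $3N/4$ times. The first equals $b_t$ just after a strict increase, and the second equals $b_t$ just before one. Hence both equal $b_t$ for at least $2\cdot 3N/4-(N+1)$ values of $t$.
\end{proof}

The second lemma turns a vector that hardly shrinks, and whose direction almost returns, into a large eigenvalue of any nearby product. We write $h_i=\min\{i,n-i\}$.

\begin{lemma}\label{lem:cone}
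Let $0<a\le1/8$ and $n\ge1$. For $0\le i<n$, let $P_i$ and $Q_i$ be linear maps of a Euclidean space with
\[
\|Q_i\|\le1,\qquad\|\Lambda^2Q_i\|\le a^3,\qquad\|P_i-Q_i\|\le a^{6+2h_i}.
\]
Let $u_0,\dots,u_n$ be unit vectors with $Q_{i-1}\cdots Q_0u_0=R_iu_i$, and suppose that
\begin{equation}\label{eq:segment}
|u_n-u_0|\le a^6\qquad\text{and}\qquad 1\le R_i/a^i\le R_n/a^n\quad(0\le i\le n).
\end{equation}
Then $P=P_{n-1}\cdots P_0$ has spectral radius at least $(a/2)^n$.
\end{lemma}

\begin{proof}
Let $r_i=R_{i+1}/R_i\le1$, so that $Q_iu_i=r_iu_{i+1}$. Consider the cones
\begin{equation}\label{eq:theta}
K_i=\{w:|w\wedge u_i|\le\theta_i|w|\},\qquad\theta_i=a^3\left(\frac{\max\{a^i,R_n\}}{R_i}\right)^2 .
\end{equation}
By \eqref{eq:segment} and $R_n\le R_i\le1$, the fraction lies between $a^{h_i}$ and $1$. Hence $\theta_i\le a^3=\theta_0=\theta_n$ and $\|P_i-Q_i\|\le a^3\theta_i$. The numerator shrinks at most by the factor $a$ when $i$ increases by one, so
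\[
a^2\theta_i\le r_i^2\theta_{i+1},\qquad\text{and in particular}\qquad\theta_i\le ar_i .
\]

Let $w\in K_i$ be a unit vector. Then $w=cu_i+z$ with $|z|\le\theta_i$ and $|c|\ge1-\theta_i$, so
\begin{equation}\label{eq:length}
|P_iw|\ge|c|r_i-|z|-\|P_i-Q_i\|\ge r_i-3\theta_i\ge r_i/2 .
\end{equation}
Since $Q_i$ contracts areas,
\[
|P_iw\wedge u_{i+1}|\le\frac{|Q_iw\wedge Q_iu_i|}{r_i}+\|P_i-Q_i\|\le\frac{2a^3\theta_i}{r_i}\le2ar_i\theta_{i+1}\le\frac{\theta_{i+1}}2\,|P_iw| .
\]
Thus $P_i$ maps $K_i$ into $K_{i+1}$, with a factor $2$ to spare. At the last step this factor absorbs the difference between $u_n$ and $u_0$: for $w\in K_0$,
\[
|Pw\wedge u_0|\le|Pw\wedge u_n|+a^6|Pw|\le(a^3/2+a^6)|Pw|\le\theta_0|Pw| .
\]
So $PK_0\subset K_0$, and \eqref{eq:length} gives $|Pw|\ge2^{-n}R_n|w|\ge(a/2)^n|w|$ on $K_0$. Therefore $\|P^q\|\ge(a/2)^{nq}$ for all $q\ge1$, which proves the lemma.
\end{proof}

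\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $A$ be $\beta$-H\"older. Multiplying it by a constant, we may assume that $\hl(A)=0$. We must find periodic points with $\lambda_1(A,p)$ arbitrarily close to $0$.

\smallskip
\emph{Step 1: contracting areas.} We have $\hl(\Lambda^kA)\le0$ for all $k$. Let $k\in\{1,\dots,d\}$ be the largest index for which equality holds, and put $G=\Lambda^kA$. There is $\kappa>0$ such that $\|\Lambda^2G^m(x)\|\le e^{-\kappa m}$ for all $x$ and all large $m$. For $k<d$ this follows from the first equality in \eqref{eq:wedge}, and for $k=d$ we have $\Lambda^2G=0$.

Fix $0<\eps<\min\{\kappa/3,\beta/2\}$. Since $\hl(G)=0$, we can choose $m$ so large that $a=e^{-\eps m}$ and $\mu=\max_x\|G^m(x)\|$ satisfy
\[
a\le1/8,\qquad 1\le\mu\le a^{-1/4},\qquad\max_x\|\Lambda^2G^m(x)\|\le a^3 .
\]
Regard $B=G^m/\mu$ as a cocycle over $T=\sigma^m$, so that $B^i=G^{mi}/\mu^i$. Then $\|B\|\le1$ and $\|\Lambda^2B\|\le a^3$ everywhere. Let $H$ be a H\"older constant of $B$, and fix an integer $L\ge0$ with $He^{-\beta L}\le a^6$.

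\smallskip
\emph{Step 2: choosing a segment.} For every $N$ we have $\max_x\|G^{mN}(x)\|\ge1$. So there are a point $x$ and a unit vector $u_0$ with $|B^N(x)u_0|\ge a^{N/4}$. Write $B^i(x)u_0=R_iu_i$ with $R_i>0$ and $|u_i|=1$. Lemma~\ref{lem:pliss} applies to the numbers $R_i$.

Partition the unit sphere into finitely many pieces of diameter at most $a^6$. Label an index $t$ by the piece containing $u_t$ and by the symbols of $T^tx$ in positions $-L,\dots,L$. The number of labels does not depend on $N$. For large $N$, two of the indices given by Lemma~\ref{lem:pliss}, say $t$ and $t+n$ with $n\ge1$, therefore have the same label. Replace $(x,u_0)$ by $(T^tx,u_t)$, which replaces $R_i$ by $R_{t+i}/R_t$. Now \eqref{eq:segment} holds, and $x_j=x_{j+mn}$ for $|j|\le L$.

\smallskip
\emph{Step 3: closing it.} Repeating the word $x_0\cdots x_{mn-1}$ gives a point $p\in\Sigma$ with $T^np=p$ and $p_j=x_j$ for $-L\le j\le mn+L$. By \eqref{eq:holder}, for $0\le i<n$,
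\[
\|B(T^ip)-B(T^ix)\|\le He^{-\beta(L+mh_i)}\le a^{6+2h_i}.
\]
Lemma~\ref{lem:cone}, with $P_i=B(T^ip)$ and $Q_i=B(T^ix)$, shows that $G^{mn}(p)=\mu^nB^n(p)$ has spectral radius at least $(a/2)^n\ge a^{2n}=e^{-2\eps mn}$. Hence
\[
k\lambda_1(A,p)\ge\lambda_1(G,p)\ge-2\eps .
\]
Since $\eps$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\end{document}
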